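# Behavioural Distances of Probabilistic Pushdown Automata are Computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lower bounds on the behavioural distance between states of a labelled Markov chain have finite witnesses, even if the chain is infinite. Upper bounds are harder: without discounting they constrain the whole future, and the known algorithms need a finite state space.

We give a derivation system for upper bounds on the chains generated by fully probabilistic pushdown automata, and prove it sound and approximately complete. It follows that the undiscounted distance between two configurations can be computed to any precision. This is a quantitative counterpart of Sénizergues' decidability theorem for bisimilarity, and it needs no assumption on termination or recurrence. Approximation cannot be replaced by exact comparison: it is undecidable whether the distance is at least a given rational.

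## 1. Introduction

The behavioural distance $\mathsf{bd}$ measures how far two states of a labelled Markov chain (LMC) are from being bisimilar [DGJP04]. If the future is discounted, the distance can be approximated by unfolding the chain to a fixed depth. Without discounting, a difference counts in full however late it appears. For finite chains the distance is nevertheless computable [BSW08], even in polynomial time [CBW12].

Turkenburg, Beohar, van Breugel, Kupke and Rot [TBB+26] gave a proof system for lower bounds on $\mathsf{bd}$. Its proofs remain finite on infinite chains, such as a random walk on the natural numbers. They approach the distance from below, but do not tell us when we are close. For that we need witnesses for upper bounds.

**Recursion.** We construct such witnesses for probabilistic pushdown automata (pPDA), the standard model of recursive probabilistic programs [KEM06, EY09]. These include probabilistic one-counter automata and stochastic context-free grammars. Their bisimilarity problem, which asks whether the distance is zero, is decidable [Sén05, FJKW18]. We show that the distance itself is computable.

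**Theorem 1.1.** *There is an algorithm which, given a pPDA, finite configurations $x,y$ and a rational $\delta>0$, returns rationals $\varepsilon_1\le \mathsf{bd}(x,y)\le\varepsilon_2$ with $\varepsilon_2-\varepsilon_1<\delta$, together with finite proofs of both bounds.*

**Upper bounds.** In a finite chain, an optimal coupling of two runs almost surely reaches either a pair with different labels or a bisimilar pair. In a pPDA it may reach neither, so a test for bisimilarity is not enough. Our proofs also replace parts of the stack which are unlikely to be read.

The difficulty is that a tall stack may be read with probability one. It can then imitate a configuration $c$ for a very long time before showing a defect. A coupling might try to hide this defect by having $c$ push a similar stack of its own. We prove that this never saves more than a constant factor. The proof combines a finiteness property of bisimilarity with the fact that long imitations are exponentially unlikely to be pushed, yet take only polynomial time to pop.

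**Contributions.**

- We define a derivation system for upper bounds, prove it sound and approximately complete, and deduce Theorem 1.1 (Section 3).
- We show that exact comparison with a rational is undecidable (Section 3.3).
- We show that the deep tails of all stacks bisimilar to a given configuration lie in finitely many bisimilarity classes (Section 4).
- We bound the probability of a defect linearly in the distance, however deep the defect is (Section 5). This is the main step in the completeness proof.

**Related Work.** Upper bounds for finite chains are axiomatised in [BBLM18], using quantitative equational logic [MPP16]. For infinite-state probabilistic systems, [BKS04, FJKW18] decide bisimilarity. To our knowledge, no approximation algorithm for the undiscounted distance was known even for one-counter automata.

We use the decidability of bisimilarity as a black box. Treating configurations as terms, and eliminating variables by solving guarded equations, are ideas from the proofs of that result; we follow Jančar [Jan21]. Göller and Parys [GP20] compare pushing and popping runs to study bisimulation finiteness. Polynomial tail bounds for pPDA are due to [BKKH15]. Our undecidability proof is in the spirit of Kiefer's for the total variation distance [Kie18].

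**Notation.** We write $\mathcal D_{\mathbb Q}(S)$ for the finitely supported rational distributions on $S$. Stacks have their top on the left. In estimates, $C$ is a constant whose value may change from line to line.

## 2. Behavioural Distances on Pushdown Automata

An LMC assigns to each state $x$ a label $l(x)$ and a finitely supported rational distribution $\tau(x)$ of successors.

**Definition 2.1.** For a 1-bounded pseudometric $d$, let $\Gamma(d)(x,y)=1$ if $l(x)\ne l(y)$, and otherwise
$$\Gamma(d)(x,y)=\min_\omega\sum_{x',y'}\omega(x',y')\,d(x',y'),$$
where $\omega$ has marginals $\tau(x)$ and $\tau(y)$. The distance $\mathsf{bd}$ is the least fixed point of $\Gamma$.

By Kantorovich–Rubinstein duality this is the definition in [TBB+26]. As recalled there, $\mathsf{bd}=\sup_n\Gamma^n(\bot)$, where $\bot$ is the zero pseudometric.

A *coupling* is a process $(X_t,Y_t)$ with history $\mathcal F_t$ in which each component, given $\mathcal F_t$, moves according to $\tau$. By induction on $T$, the value $\Gamma^{T+1}(\bot)(x,y)$ is the least probability, over couplings from $(x,y)$, that the labels differ at some time $t\le T$.

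**Proposition 2.2.** *There is an* optimal coupling*, with rational transition probabilities, for which the following holds. Let $M_t=\mathsf{bd}(X_t,Y_t)$ until the labels first differ, and $M_t=1$ from then on. Then $M_t$ is a martingale, and it converges almost surely to the indicator of the event that the labels ever differ.*

*Proof.* At each pair use a minimiser in $\Gamma(\mathsf{bd})$ which is a vertex of the polytope of admissible $\omega$, and hence rational. Then $M_t$ is a bounded martingale. Its limit is at least the indicator and has expectation $\mathsf{bd}(x,y)$. Since $\mathsf{bd}=\sup_n\Gamma^n(\bot)$, the indicator has expectation at least $\mathsf{bd}(x,y)$. So the two agree almost surely. ∎

**Definition 2.3.** A *pPDA* consists of finite sets $Q$ of control states and $\Sigma$ of stack symbols. Each *head* $pA\in Q\times\Sigma$ has a label $l(pA)$ and a distribution $\Delta(pA)\in\mathcal D_{\mathbb Q}(Q\times\Sigma^{\le2})$.

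A *configuration* is a pair $pw$ with $w\in\Sigma^\omega$. The configuration $pAw$ has label $l(pA)$ and moves to $ruw$ with probability $\Delta(pA)(ru)$. It is *periodic* if its stack is ultimately periodic. It is *finite* if its stack lies in $\Sigma^*\diamond^\omega$, where $\diamond$ is a bottom symbol at which the automaton loops forever.

Write $[pu{\downarrow}q]$ for the probability that the run from $pu$ removes all of $u$ and is then in state $q$. Let $\mathrm{ex}(pu)=\{q\mid[pu{\downarrow}q]>0\}$. For nonempty $u$ and $q\in\mathrm{ex}(pu)$, we call $qw$ a *tail* of $puw$ at *depth* $|u|$.

Runs record the rules applied, so we can number stack cells by integer *positions*, increasing towards the top. The *height* $h(t)$ is the position of the top cell at time $t$. The position of a tail is that of its top cell. We often use the following observation: if a path from $x$ to $x'$ stays above position $i$, then every tail of $x'$ at position $i$ is a tail of $x$.

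**Example 2.4.** Take one control state. Let $A$ become $AA$ with probability $\frac23$ and be removed with probability $\frac13$. Let $B$ loop forever. Give $A,B$ the label $a$, and $\diamond$ the label $b$. Then $\mathsf{bd}(A^n\diamond^\omega,B\diamond^\omega)=2^{-n}$, the probability of reaching $\diamond$. No bisimilar pair is reachable. With probabilities $\frac12,\frac12$ instead, the distance is $1$ for every $n$.

We also need stacks with different contents below different control states. A *context* is a possibly infinite term over variables $\xi_q$ $(q\in Q)$, in which every head is a function symbol with arguments indexed by $Q$. For a $Q$-tuple $\sigma$ of terms, let $pu\sigma$ be $\sigma_p$ if $u$ is empty, and let $pAu\sigma=pA(qu\sigma)_{q\in Q}$.

The term $pA\sigma$ has label $l(pA)$ and moves to $ru\sigma$ with probability $\Delta(pA)(ru)$. Variables do not move. Closed terms thus form an LMC containing all configurations. We write $E\sigma$ for substitution. A term is *regular* if it has finitely many distinct subterms, as periodic configurations do.

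Let $\sim_0$ relate all closed terms. Let $s\sim_{n+1}t$ if $l(s)=l(t)$ and $\tau(s),\tau(t)$ agree on all $\sim_n$-classes. Bisimilarity is ${\sim}=\bigcap_n{\sim_n}$. We often identify a term with its bisimilarity class.

**Lemma 2.5.**

(a) *If $s\sim_{n+i}t$ and $s$ reaches $s'$ in $i$ steps, then $t$ reaches some $t'\sim_n s'$ in $i$ steps. The same holds for $\sim$.*

(b) *If $\sigma_q\sim_n\sigma'_q$ for every variable $\xi_q$ reachable from $E$, then $E\sigma\sim_nE\sigma'$. If $E$ is not a variable, then $E\sigma\sim_{n+1}E\sigma'$.*

(c) *If $\sigma_r\sim E\sigma$ and $E$ is not a variable, then $\sigma_r\sim E^\infty\sigma$. Here $E^\infty$ is the solution of $E^\infty=E[\xi_r:=E^\infty]$, and does not contain $\xi_r$.*

(d) *The $\sim_n$-class of a configuration depends only on its control state and top $n$ symbols. There is $\eta_n>0$ such that $s\not\sim_nt$ implies $\mathsf{bd}(s,t)\ge\eta_n$.*

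*Proof.* Items (a) and (b) are routine inductions. For (c), item (b) gives $\sigma_r\sim_nE^\infty\sigma$ by induction on $n$. For (d), the function $\Gamma^n(\bot)$ vanishes exactly on $\sim_n$ and depends only on the top $n$ layers of its arguments, so it takes finitely many values. ∎

The next lemma is a weak form of the bounds in [BKKH15].

**Lemma 2.6.** *There are $C$ and $\gamma\in(0,1)$ with the following property. Condition a run on removing its top $i$ symbols in a given sequence of control states. Then this takes more than $n$ steps with probability at most $Ci^2n^{-\gamma}$.*

*Proof.* First let $i=1$. Let $f(z)=\sum_t f_tz^t$, where $f_t$ is the probability that $pA$ is removed at step $t$ in state $q$. These functions form the least nonnegative solution of a polynomial system with parameter $z$. So $f$ is semialgebraic and continuous on $[0,1]$, and Łojasiewicz's inequality [BCR98] gives $f(1)-f(z)\le C(1-z)^\gamma$. Taking $z=1-1/n$ yields $\sum_{t\ge n}f_t\le Cn^{-\gamma}$. In general, one of the $i$ removals must take more than $n/i$ steps. ∎

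## 3. Proof System

Judgments have the form $s\equiv_\varepsilon t$, for closed regular terms $s,t$ and rational $\varepsilon\ge0$. They assert that $\mathsf{bd}(s,t)\le\varepsilon$.

**Definition 3.1.** The rules are as follows. In (step), $\omega$ is a rational distribution with marginals $\tau(s)$ and $\tau(t)$.
$$\frac{}{s\equiv_1t}\,(\text{top})\qquad\frac{s\sim t}{s\equiv_0t}\,(\text{bis})\qquad\frac{t\equiv_\varepsilon s}{s\equiv_\varepsilon t}\,(\text{symm})\qquad\frac{s\equiv_\varepsilon s'\quad s'\equiv_{\varepsilon'}t}{s\equiv_{\varepsilon+\varepsilon'}t}\,(\text{tri})$$
$$\frac{l(s)=l(t)\qquad s'\equiv_{\varepsilon_{s't'}}t'\ \text{ for all }(s',t')\in\operatorname{supp}\omega\qquad\sum\omega(s',t')\,\varepsilon_{s't'}\le\varepsilon}{s\equiv_\varepsilon t}\,(\text{step})$$
$$\frac{\sigma_q\equiv_{\varepsilon_q}\sigma'_q\ \text{ for all }q\in\mathrm{ex}(pu)\qquad\sum_q[pu{\downarrow}q]\,\varepsilon_q\le\varepsilon}{pu\sigma\equiv_\varepsilon pu\sigma'}\,(\text{ctx})$$
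Let $U(s,t)$ be the infimum of all $\varepsilon$ for which $s\equiv_\varepsilon t$ is derivable.

Thus $U$ is a 1-bounded pseudometric which vanishes on bisimilar terms and satisfies the inequalities expressed by (step) and (ctx).

**Example 3.2.** In Example 2.4, (top) and (ctx) give $A^n\diamond^\omega\equiv_{2^{-n}}A^\omega$, and (bis) gives $A^\omega\equiv_0B\diamond^\omega$. By (tri), the exact distance is derivable.

### 3.1. Soundness

**Theorem 3.3 (Soundness).** *We have $\mathsf{bd}\le U$. Moreover, it is decidable whether a finite tree is a derivation.*

*Proof.* The first four rules are sound because $\mathsf{bd}$ is a 1-bounded pseudometric with kernel $\sim$. Rule (step) is sound because $\mathsf{bd}=\Gamma(\mathsf{bd})$. For (ctx), let both terms make the same moves until $u$ is removed, and couple them optimally afterwards.

The numbers $[pu{\downarrow}q]$ are effectively definable in the first-order theory of the reals [KEM06, EY09], so the side condition of (ctx) is decidable.

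For (bis), we use the theorem that bisimilarity of finite pPDA configurations is decidable [FJKW18], which rests on [Sén05]. It applies to regular terms as follows. For each $A\in\Sigma$ and each argument tuple $\sigma$ occurring in the two terms, add a symbol $\langle A,\sigma\rangle$, and let $p\langle A,\sigma\rangle$ stand for $pA\sigma$. Its moves lead to $rB\langle B',\sigma\rangle$, to $r\langle B,\sigma\rangle$, or to the head standing for $\sigma_r$, according to the rule applied. ∎

### 3.2. Approximate Completeness

We reduce completeness to the following statement, whose proof occupies Sections 4 and 5.

**Theorem 3.4 (Local Completeness).** *Let $c$ be a periodic configuration and let $y_1,y_2,\dots$ be finite configurations. If $\mathsf{bd}(c,y_i)\to0$, then $U(c,y_i)\to0$.*

The reduction uses the fact that a run keeps returning close to a single periodic configuration.

**Lemma 3.5.** *For almost every run $(X_t)$ from a finite configuration, there is a periodic configuration $c$ with $\liminf_tU(X_t,c)=0$.*

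*Proof.* Call $pA$ *persistent* if, with positive probability, the run from $pA$ never empties its stack and has head $pA$ infinitely often. A run from a finite configuration has infinitely many times after which its height never drops below the current value. Some head occurs at infinitely many of these times, and almost surely it is persistent.

Fix a persistent head $pA$. Let $V$ be the monoid of words $v$ such that $pA$ reaches $pAv$. If the head $pA$ occurs infinitely often, then almost surely every $pAv$ with $v\in V$ occurs infinitely often on top of the stack.

Consider the run from $pA$. On the event that it never empties its stack, the conditional probability of doing so tends to zero, by Lévy's zero–one law. By persistence, for each $v\in V$ there are therefore $v'\in V$ for which $pAvv'$ is emptied with arbitrarily small probability.

Let $R=\bigcup_{v\in V}\mathrm{ex}(pAv)$. If $R$ is empty, take $c=pA\diamond^\omega$ and apply (ctx). Otherwise write $R=\{r_1,\dots,r_n\}$. We have $\mathrm{ex}(rv)\subseteq R$ for $r\in R$ and $v\in V$. By the previous paragraph, each $r\in R$ removes some word of $V$ with probability less than one. So we can successively choose $v_i\in V$ such that $r_i$ removes $v_1\cdots v_i$ with probability less than one.

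Put $v=v_1\cdots v_n$ and $c=pAv^\omega$. There is $\vartheta<1$ such that every $r\in R$ removes $v$ with probability at most $\vartheta$. By (ctx), $U(pAv^mw,c)\le\vartheta^m$ for all $m$ and all finite configurations $pAv^mw$. ∎

**Theorem 3.6 (Approximate Completeness).** *For all finite configurations $x,y$, we have $U(x,y)=\mathsf{bd}(x,y)$.*

*Proof.* Run the optimal coupling from $(x,y)$, and consider the event that the labels never differ. On this event, $\mathsf{bd}(X_t,Y_t)\to0$ almost surely. Lemma 3.5 gives $c$ and a sequence of times along which $U(X_t,c)\to0$. Along these times $\mathsf{bd}(c,Y_t)\to0$ by soundness, and so $U(c,Y_t)\to0$ by Theorem 3.4. Hence $\liminf_tU(X_t,Y_t)=0$.

By (step), the process $U(X_t,Y_t)$, set to $1$ once the labels have differed, is a bounded submartingale. Its limit is thus the indicator that the labels ever differ. By Proposition 2.2, $U(x,y)\le\mathsf{bd}(x,y)$. ∎

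### 3.3. Computing Distances

*Proof of Theorem 1.1.* The values $\Gamma^n(\bot)(x,y)$ are computable rationals increasing to $\mathsf{bd}(x,y)$, and each has a finite proof in the system of [TBB+26]. Enumerate them in parallel with the derivations of $x\equiv_\varepsilon y$. By Theorems 3.3 and 3.6, the two bounds eventually differ by less than $\delta$. ∎

Exact comparison is impossible, whatever proof system is used.

**Theorem 3.7.** *Given a pPDA, finite configurations $x,y$ and a rational $r$, it is not semidecidable whether $\mathsf{bd}(x,y)\ge r$.*

*Proof.* Take a rational probabilistic finite automaton with acceptance probabilities $f(w)$. The property that $f(w)\le\frac12$ for all $w$ is undecidable [Paz71]. Its complement is semidecidable, so it is not.

Both $x$ and $y$ first push a random word. At each step they choose uniformly between pushing one of the letters and stopping, and the labels display the choices. Let $\mu(w)>0$ be the probability of the resulting stack word $w$. Each then tosses a fair coin, removes $w$ one letter per step under a neutral label, and finally displays *yes* or *no*.

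On heads, $x$ runs the automaton on $w$ and displays its verdict. On tails, it answers uniformly at random. The configuration $y$ answers *yes* on heads and *no* on tails.

Different labels cost $1$, so it is optimal to push the same word. After its coin toss $y$ is deterministic. The two extreme couplings of the coins therefore cost $\frac14+\frac12(1-f(w))$ and $\frac14+\frac12f(w)$. Hence
$$\mathsf{bd}(x,y)=\tfrac14+\tfrac12\sum_w\mu(w)\min\{f(w),1-f(w)\}.$$
The number $r=\frac14+\frac12\sum_w\mu(w)f(w)$ is a computable rational, given by a geometric series of matrices. We have $\mathsf{bd}(x,y)\ge r$ exactly when $f(w)\le\frac12$ for all $w$. ∎

## 4. Imitating a Configuration

Fix a periodic configuration $c$, and let $\mathcal G$ be the set of bisimilarity classes reachable from it. This section studies stacks which behave like a member of $\mathcal G$. Fix $K_0\ge1$ such that, whenever $q\in\mathrm{ex}(pA)$, some path of at most $K_0$ steps removes $A$ and ends in $q$.

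### 4.1. Exact Imitations

We first show that a term which satisfies enough equations about itself has only finitely many possible behaviours. The elimination step is that of [Jan21].

**Lemma 4.1.** *Let $\mathcal E_1,\mathcal E_2,\dots$ be finite sets of contexts such that no member of $\mathcal E_L$ reaches a variable in fewer than $L$ steps. There are $L_1$ and a finite set $\Psi$ of classes with the following property. If, for every $L\le L_1$, we have $\sigma_q\sim E\sigma$ for some $E\in\mathcal E_L$, then $\sigma_q\in\Psi$.*

*Proof.* Call a tuple $\theta$ of contexts a *description* if $\sigma_r\sim\theta_r\sigma$ for all $r$. Start with $\theta_r=\xi_r$. If $\theta_q$ reaches no variable, then $\theta_q$ determines the class of $\sigma_q$, and we stop.

Otherwise fix $r,i$, depending only on $\theta_q$, such that $\theta_q$ reaches $\xi_r$ in $i$ steps. Take $E\in\mathcal E_{i+1}$ with $\theta_q\sigma\sim E\sigma$. By Lemma 2.5(a), $\sigma_r\sim E'\sigma$ for some $E'$ reachable from $E$ in $i$ steps, and $E'$ is not a variable. Then $\sigma_r\sim(E'\theta)\sigma$. By Lemma 2.5(c), $\sigma_r\sim E''\sigma$, where $E''=(E'\theta)^\infty$ uses only variables of $\theta$ other than $\xi_r$. Substituting $E''$ for $\xi_r$ in $\theta$ gives a description with fewer variables.

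There are at most $|Q|$ rounds. Each has finitely many possible outcomes, independently of $\sigma$. So only finitely many sets $\mathcal E_L$ and finitely many final descriptions can occur. ∎

**Proposition 4.2.** *There are a finite set $\Phi\subseteq\mathcal G$ containing $c$, and $N\ge1$, such that for all $p,u$ and all tuples $\sigma$ of closed terms,*
$$pu\sigma\in\Phi,\quad|u|\ge N,\quad q\in\mathrm{ex}(pu)\quad\Longrightarrow\quad\sigma_q\in\Phi.\tag{$*$}$$

*Proof.* For $g\in\mathcal G$, let the *size* $\|g\|$ be the least $|u|\ge1$ such that $g$ contains a configuration $ruw$, with $w$ a suffix of the stack of $c$. There are finitely many classes of each size. A step increases size by at most one.

Consider a sequence $z_i=q_iA_{i+1}\cdots A_n\sigma$, for $0\le i\le n$, with $q_i\in\mathrm{ex}(q_{i-1}A_i)$ and $z_0\in\mathcal G$.

*Claim.* There are $L_*,s_0\ge1$ such that, if $n\ge L_*$ and $\|z_n\|\ge\|z_i\|$ for all $i\in[n-L_*,n]$, then $\|z_n\|\le s_0$.

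Given $L\ge1$, put $L_0=L+K_0(K_0+1)$ and $M=L+K_0(K_0L_0+1)$. Suppose that $n\ge M$, and that $s=\|z_n\|$ satisfies $s\ge\|z_{n-M}\|$ and $s>K_0M+1$. We construct an equation as required in Lemma 4.1.

Choose $x_0=ruw\sim z_{n-M}$ with $1\le|u|\le s$ and $w$ a suffix of the stack of $c$. Matching shortest paths between the $z_i$ gives a path through configurations $x_i\sim z_{n-M+i}$, with at most $K_0$ steps between consecutive ones. This path does not remove $u$, since otherwise $\|x_M\|\le K_0M+1$. Measuring heights above $w$, we see that $x_0$ has height at most $s$ and $x_M$ has height at least $s$.

Suppose a lowest point of the path lies between $x_i$ and $x_{i+1}$. If $M-i\ge L_0$, put $W=M-i$ and $d=K_0$. Otherwise the lowest height is at least $s-K_0L_0$, and we put $W=M$ and $d=K_0L_0$. In both cases $W-K_0(d+1)\ge L$, and the path from $x_{M-W}$ to $x_M$ never goes more than $d$ below its start. We can therefore write
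$$x_{M-W}=r'vw',\qquad x_M=r''v'w',$$
with $|v|=d+1$, $\ 1\le|v'|\le d+1+K_0M$, and $\mathrm{ex}(r''v')\subseteq\mathrm{ex}(r'v)$.

Now $z_{n-W}=F\sigma$ for the context $F=q_{n-W}A_{n-W+1}\cdots A_n\xi$, which needs at least $W$ steps to reach a variable. For $q\in\mathrm{ex}(r'v)$, the tail $qw'$ is reachable from $x_{M-W}$ in at most $K_0(d+1)$ steps. Hence $qw'\sim F_q\sigma$ for some $F_q$ reachable from $F$ in that many steps. Put $F_q=F$ for the other $q$, and let $E=r''v'(F_q)_q$. Then
$$\sigma_{q_n}=z_n\sim x_M\sim E\sigma.$$
The context $E$ reaches no variable in fewer than $L$ steps, and belongs to a finite set $\mathcal E_L$ depending only on $L$.

Apply Lemma 4.1 to these sets. Let $L_*$ be the value of $M$ for $L=L_1$. Let $s_0$ exceed both $K_0L_*+1$ and all sizes in $\Psi\cap\mathcal G$. This proves the claim.

Let $\Phi=\{g\in\mathcal G\mid\|g\|\le s_0\}$, and suppose $z_0\in\Phi$. The first $L_*$ terms $z_i$ have size at most $s_0+K_0L_*$. By the claim, each later term has size at most $s_0$, or is strictly smaller than one of its $L_*$ predecessors. So the maximum size over successive blocks of $L_*$ terms decreases until it is at most $s_0$, and then stays at most $s_0$. Thus $N=K_0L_*^2$ works. ∎

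### 4.2. Approximate Imitations

For the rest of this section, $\Phi\subseteq\mathcal G$ is any nonempty finite set satisfying $(*)$. We measure how well $z$ imitates a member of $\Phi$ by
$$e(z)=\sup\{n\mid z\sim_n\varphi\text{ for some }\varphi\in\Phi\}.$$
Thus $e(z)=\infty$ exactly when $z\in\Phi$. Put $K=2NK_0$.

**Lemma 4.3.** *There is $k_0>K$ such that every $z$ with $e(z)\ge k_0-K$ is $\sim_{k_0-K}$-equivalent to exactly one $\pi(z)\in\Phi$, and the following hold. In (a) and (b), $z=puw$ with $N\le|u|<2N$ and $e(z)\ge k_0$.*

(a) *We have $e(qw)\ge e(z)-K$ for all $q\in\mathrm{ex}(pu)$. If $\beta_q=\pi(qw)$ for these $q$, then $\pi(z)\sim pu\beta$.*

(b) *If $e(z)<\infty$, then $e(qw)<e(z)$ for some $q\in\mathrm{ex}(pu)$.*

(c) *If $z'$ is a tail of any configuration $z$ at depth $i\ge N$, then $e(z)\le\max\{e(z'),k_0\}+Ki$.*

*Proof.* Let $\Phi^+$ be the finite set of classes reachable from $\Phi$ in at most $K$ steps. Choose $k_0$ so that $\sim_{k_0-K}$ coincides with $\sim$ on the finite set consisting of $\Phi^+$ and all $pu\beta$ with $|u|<2N$ and $\beta\in(\Phi^+)^Q$.

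For (a), Lemma 2.5(a) gives $\beta_q\in\Phi^+$ with $qw\sim_{e(z)-K}\beta_q$, for each $q\in\mathrm{ex}(pu)$. By Lemma 2.5(b), $pu\beta\sim_{e(z)-K}\pi(z)$. Hence $pu\beta\sim\pi(z)$, and $(*)$ gives $\beta_q\in\Phi$.

If (b) failed, Lemma 2.5(b) would give $z\sim_{e(z)+1}pu\beta\sim\pi(z)$, contradicting the definition of $e$. For (c), split the depth into pieces of lengths in $[N,2N)$ and iterate (a). ∎

Next we show that long inexact imitations are rarely pushed, provided the starting configuration is chosen well. A position $i\le h(t)$ is *new since time $s$* if $h(s')<i$ for some $s'\in[s,t]$.

**Proposition 4.4.** *There are a configuration $\tilde c\in\Phi$ and constants $k_1>k_0$, $\lambda\in(0,1)$ and $C$ with the following property. Call a position of a configuration* deceptive *if the configuration has a tail $z$ at that position with $k_1\le e(z)<\infty$.*

*For every $x$ reachable from $\tilde c$, the probability that the run from $x$ reaches, within $T$ steps, a configuration with $m$ consecutive new deceptive positions is at most $CT\lambda^m$.*

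*Proof.* Form a graph on heads. It has an edge $H\xrightarrow{B}H'$ if $H$ can reach the two-symbol stack $H'B$ by a path ending in a push. The weight of the edge is the expected number of such pushes before the stack is emptied.

Inside a strongly connected component, the weights are finite and their matrix has spectral radius at most one. To see this, discount a push at time $t$ by $z^t$, where $z<1$, and call the resulting matrix $M_z$. The entries of $\sum_nM_z^n$ count discounted pushes, so they are at most $1/(1-z)$. Hence $M_z$ has spectral radius at most one. Now let $z\uparrow1$, noting that every edge of the component lies on a cycle.

Along a run, assign to position $i$ the head $H_i$ produced by the latest push creating that position. If $B$ is the symbol at position $i$, below the top, then $H_i\xrightarrow BH_{i+1}$ is an edge. Every tail at position $i$ has its control state in $\mathrm{ex}(H_{i+1})$.

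*Choice of $\tilde c$.* For a component $S$, an *$S$-configuration* is a configuration $qB_0B_{-1}\cdots$, where
$$\cdots\to H_{-1}\xrightarrow{B_{-1}}H_0\xrightarrow{B_0}H_1$$
is a backward-infinite path in $S$ and $q\in\mathrm{ex}(H_1)$.

If some component has such a configuration in $\Phi$, choose one, $S$, from which no other component with this property is reachable. Let $\tilde c\in\Phi$ be an $S$-configuration, and use its path to assign heads to the initial positions. Every configuration reachable from $\tilde c$ is then described by a backward-infinite path which lies in $S$ up to some point, and afterwards in components below $S$. If there is no such component, let $\tilde c$ be any configuration in $\Phi$, and regard all components as being below $S$.

*Components below $S$.* For such a component $S'$, the $S'$-configurations form a compact set disjoint from $\Phi$. The sets $\{e\ge n\}$ are closed and intersect in $\Phi$, so $e$ is bounded on this compact set. Choose $k_1>k_0$ above these bounds. By Lemma 2.5(d), position $i$ is not deceptive if the $k_1$ edges leading up to $H_{i+1}$ all lie in $S'$.

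*The component $S$.* For each $q$, the backward-infinite paths in $S$ which, together with $q$, give a member of $\Phi$ form a closed set. Every cylinder has a subcylinder which is contained in this closed set or disjoint from it.

Treating each $q$ in turn, we find a finite nonempty path $P$ in $S$ with the following property. For each $q$, the $S$-configurations with state $q$ whose path ends in $P$ lie either all in $\Phi$ or all outside it. In the second case $e$ is bounded on them, and we increase $k_1$ above the bound. Then position $i$ is not deceptive if the path leading up to $H_{i+1}$ ends in $P$.

*Counting.* Consider $m$ consecutive new deceptive positions. Their path starts at a push made during the run. All but boundedly many of its edges form an initial segment in $S$ which avoids $P$. If $S$ does not exist, this bounds $m$, and we are done.

Otherwise, the paths of length $n$ in $S$ avoiding $P$ have total weight at most $C\lambda^n$, for some $\lambda<1$. Indeed, pass to the graph whose edges are the paths of length $|P|$. It is irreducible with the same spectral radius, and deleting the edge $P$ strictly decreases that radius by Perron–Frobenius theory [LM95, §4.4].

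By the strong Markov property, the weight of a path is the expected number of times it is built on a given push with its initial head. There are at most $T$ choices for that push. ∎

## 5. Bounding Defects by Distances

Let $\mathcal G'\subseteq\mathcal G$ be closed under successors and strongly connected. Let $\Phi\subseteq\mathcal G'$ be a nonempty finite set satisfying $(*)$. We use the results of Section 4.2 for this $\Phi$. We also fix a large integer $k$. **No constant before Corollary 5.3 depends on $k$.**

For a run from a configuration $y$, let $t_n$ be the first time at which $nN$ symbols of the initial stack have been removed. If $t_n<\infty$, call the configuration $Z_n$ at that time the $n$-th *level*. The *defect* is the first level with $e(Z_n)<k$. Let $\nu$ be its index, or $\infty$ if there is none, and put
$$\rho_j(y)=\Pr(\nu\le j).$$
There is $c_0>0$ such that each possible next level has conditional probability at least $c_0$.

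A *mismatch* in a coupling is a time $t$ with $X_t\not\sim_kY_t$. Let $D_T(x,y)$ be the least probability, over couplings, of a mismatch by time $T$. This is $\Gamma^{T+1}(\bot)$ for the LMC relabelled by $\sim_k$-classes. So $D_T$ is a pseudometric, and is invariant under bisimilarity.

We need a version of defects which is insensitive to the alignment of levels. Put $k'=k+3NK$ and $\kappa=5NK$. In a run $X$, a *warning for time $t$* is a time $t'$ with $e(X_{t'})<k'$, of one of two kinds:

- $t'=t$, in which case the warning has depth $0$;
- $t'$ is the first time after $t$ with height $h(t)-i$, for some $i\ge N$, in which case it has depth $i$.

Let $\theta(t)$ be the first warning for $t$, and $\mathrm{dp}(t)$ its depth. Both are $\infty$ if there is no warning.

**Lemma 5.1.** *If $e(x)\ge k$, then for the run from $x$,*
$$\Pr(\mathrm{dp}(0)\le d)\le C\rho_{d+\kappa}(x)\qquad\text{and}\qquad D_T(x,\pi(x))\le C\rho_{T+\kappa}(x).$$

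*Proof.* Let $V_n$ be the probability that one of the levels $0,\dots,n$ has $e<k+\kappa$. From such a level, Lemma 4.3(b) leads to a level with $e<k$ within $\kappa$ further levels, with probability at least $c_0^\kappa$. Hence $V_n\le c_0^{-\kappa}\rho_{n+\kappa}(x)$.

A warning of positive depth is a tail of a level, at a depth in $[N,2N)$. By Lemma 4.3(c), that level has $e<k+\kappa$. For a warning of depth $0$, the same holds for $Z_0$. This proves the first inequality.

For the second, we show $D_T(x,\pi(x))\le V_T$ by induction on $T$. We may assume $e(x)\ge k+\kappa$. Write $x=puw$ with $|u|=N$. By Lemma 4.3(a), $\pi(x)\sim pu\beta$, where $\beta_q=\pi(qw)\sim_kqw$ for $q\in\mathrm{ex}(pu)$. Making the same moves causes no mismatch until $u$ is removed. Thus, with $D_{-1}=0$,
$$D_T(x,\pi(x))\le\sum_q[pu{\downarrow}q]\,D_{T-1}(qw,\pi(qw))\le V_T.\qquad∎$$

The event $\nu=n$ is determined by the control states in which the first $nN$ symbols are removed. By Lemma 2.6 there are therefore positive integers $T_0,b$ such that $T(j)=T_0j^b$ satisfies
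$$\Pr(\nu\le j,\ t_\nu>T(j))\le\tfrac18\rho_j(y)\qquad(j\ge1).\tag{1}$$

**Theorem 5.2.** *If $k$ is sufficiently large, then for every $j\ge1$ and every configuration $y$ with $e(y)\ge k$,*
$$\rho_j(y)\le2\,D_{T(j)}(\pi(y),y).$$

The idea is as follows. To match the defect of $y$, the run from $\pi(y)$ must push an inexact imitation. This is unlikely shortly before the defect, so it must be done long before. The imitation then causes many warnings of small depth, or one which stays pending for a long time. By induction, we can bound the probability of these warnings.

*Proof.* We use induction on $j$. By strong connectivity, some configuration $X_0$ reachable from $\tilde c$ lies in the class $\pi(y)$. Take a coupling $(X_t,Y_t)$ from $(X_0,y)$ which attains $D=D_{T(j)}(\pi(y),y)$, and write $\rho=\rho_j(y)$.

Levels and the defect refer to $Y$. Heights, positions and warnings refer to $X$. Let $\mathcal A$ be the event that $\nu\le j$, that $t_\nu\le T(j)$, and that there is no mismatch up to time $t_\nu$. By (1),
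$$\rho\le\tfrac18\rho+D+\Pr(\mathcal A).\tag{2}$$

**Step 1: Typical runs.** Let $\mathcal B_n(m)$ be the event that $t_{n+1}<\infty$ and $X_{t_{n+1}}$ has $m$ consecutive deceptive positions which are new since $t_n$. For every $T$, Proposition 4.4 and Lemma 2.6 give
$$\Pr(\mathcal B_n(m)\mid\mathcal F_{t_n})\le CT\lambda^m+CT^{-\gamma}.$$
Taking $T=\lceil\lambda^{-m/2}\rceil$ bounds this by $C\lambda_1^m$, for some $\lambda_1\in(0,1)$.

The event $\mathcal B_n(m)$ is decided at time $t_{n+1}$. Each possible value of $Z_{n+1}$ has conditional probability at least $c_0$, so learning it multiplies the probability of $\nu=n+i$ by at most $c_0^{-1}$. Thus for $i\ge1$,
$$\Pr(\mathcal B_n(m),\ \nu=n+i\mid\mathcal F_{t_n})\le Cc_0^{-1}\lambda_1^m\Pr(\nu=n+i\mid\mathcal F_{t_n}).$$

Choose $a$ with $\lambda_1^{a\log i}=i^{-2}$, and let $m_i=\lceil\sqrt k+a\log i\rceil$. Call a run with $\nu\le j$ *typical* if $\mathcal B_{\nu-i}(m_i)$ fails for all $1\le i\le\nu$. Summing over $n$ and $i$, for large $k$ we obtain
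$$\Pr(\nu\le j,\text{ not typical})\le C\lambda_1^{\sqrt k}\rho\le\tfrac18\rho.\tag{3}$$
In Steps 2–4 we fix a typical run in $\mathcal A$.

**Step 2: The imitation is old.** As there is no mismatch, $e(X_{t_n})\ge k$ for $n<\nu$. By Lemma 4.3(a), also $k-K\le e(X_{t_\nu})<k$.

Apply Lemma 4.3(b) repeatedly. We obtain $z_0=X_{t_\nu},z_1,\dots,z_r$, each a tail of the previous one at depth $N$, with decreasing $e$-values and $e(z_r)<k_0$. For large $k$ we have $r\ge1$. Let $i_*$ be the position of $z_r$.

By Lemma 4.3(c), $z_r$ is not a tail of $X_0\in\Phi$ at depth $N$ or more. So there is a last time $s<t_\nu$ with $h(s)<i_*+N$. Define $n_0$ by $t_{n_0}\le s<t_{n_0+1}$, and put $\ell=\nu-n_0$. For $s<t\le t_\nu$, the configuration $X_t$ has $z_r$ as a tail at depth at least $N$. In particular,
$$e(X_t)<\infty\qquad(s<t\le t_\nu).\tag{4}$$

Consider $X_{t_{n_0+1}}$, which has $e\ge k-K$. By Lemma 4.3(c), its tail $z_r$ has depth at least $(k-K-k_0)/K$. Choose a chain of successive tails leading to $z_r$. Again by Lemma 4.3(c), those at depths in $[N,(k-K-k_1)/K]$ have $e\ge k_1$, and those at positions at least $i_*+N$ have $e<\infty$. Positions at least $i_*+N$ are new since $t_{n_0}$. This gives at least $k/K-C$ consecutive new deceptive positions.

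Typicality now implies $k/K-C<m_\ell$. For large $k$, therefore,
$$\ell\ge\ell_0:=\exp\bigl(k/(2aK)\bigr).$$
Let $L$ be the power of two with $L\le\ell<2L$, and put $m=\lceil3a\log L\rceil$. For large $k$ we have $m\ge m_\ell$, and hence
$$\mathcal B_n(m)\text{ fails for all }n_0\le n<\nu.\tag{5}$$

**Step 3: Every intermediate level has a warning.** Let $n_0<n<\nu$. We claim that $\theta(t_n)\le t_\nu$.

Let $\mu\ge i_*+N$ be the least height on $[t_n,t_\nu]$. If $h(t_n)-\mu\ge N$, let $z$ be the configuration at the first time in this interval with height $\mu$. Otherwise let $z=X_{t_n}$. In both cases $z$ has height in $[\mu,\mu+N)$.

One of $z_1,\dots,z_r$ has its position in $(\mu-2N,\mu-N]$. It is a tail of $z$ at a depth in $[N,3N)$, and has $e<k$. Lemma 4.3(c) gives $e(z)<k'$, which proves the claim.

Together with (4), and since $k'\ge k_1$, the claim shows that
$$\text{the positions of }X_{t_n}\text{ at depths in }[N,\mathrm{dp}(t_n))\text{ are deceptive}.\tag{6}$$

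**Step 4: Warnings of small depth cover many levels.** Put $\alpha=\gamma/(2b+4)$ and $J=\lfloor L^\alpha\rfloor$. Say that level $n$ *covers* level $n'$ if $t_n\le t_{n'}\le\theta(t_n)$. Let $I=(n_0,n_0+L/2]$. We claim that at least one of the following holds:

(i) every $n'\in I$ is covered by some $n\in I$ with $\mathrm{dp}(t_n)\le J$;

(ii) at least $J/(2m)$ levels $n\in I$ have $\mathrm{dp}(t_n)\le m+N$.

Suppose that (i) fails at $n'$. Since $n'$ covers itself, $\mathrm{dp}(t_{n'})>J$. Let $i'=h(t_{n'})-\mathrm{dp}(t_{n'})$ be the position of its first warning. Then $i'\ge i_*+N$, by Step 3.

For $n_0\le n\le n'$, let $\mu_n$ be the least height on $[t_n,t_{n'}]$. This sequence is nondecreasing, with $\mu_{n_0}<i'$ and $\mu_{n'}>i'+J$. If $\mu_{n-1}<\mu_n$, then at time $t_n$ all positions above $\mu_{n-1}$ are new since $t_{n-1}$.

Any $m$ consecutive positions in $(i',i'+J-N]$ include some $\mu_n$. Otherwise they would lie strictly between some $\mu_{n-1}$ and $\mu_n$. They are deceptive at time $t_{n'}$ by (6), hence also at time $t_n$. As they are new since $t_{n-1}$, this contradicts (5).

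For large $k$, there are consequently at least $J/(2m)$ indices $n$ with
$$\mu_{n-1}<\mu_n\qquad\text{and}\qquad i'+N\le\mu_n\le i'+J-m-N.$$
We show that each has $\mathrm{dp}(t_n)<m+N$, which gives (ii).

Suppose instead that $\mathrm{dp}(t_n)\ge m+N$. By (6), the positions of $X_{t_n}$ at depths $N,\dots,N+m-1$ are deceptive. By (5) they are not all new since $t_{n-1}$, so $h(t_n)<\mu_n+m+N$. The first warning for $t_n$ therefore lies below $\mu_n$, and so $\theta(t_n)>t_{n'}$.

Moreover, $i'\le\mu_n-N$, so the warning for $t_{n'}$ at position $i'$ is also a warning for $t_n$. Hence $\mathrm{dp}(t_n)\le h(t_n)-i'\le J$. Thus $n$ covers $n'$ as in (i), a contradiction.

**Step 5: The probability of covering many levels.** Let $d\ge1$ satisfy $d+\kappa<j$. Put $T'=T(d+\kappa)$ and $W_d=T'+\kappa$, so that $W_d\le Cd^b$. Call level $n$ *eligible* for $d$ if
$$n<\nu,\qquad n\le j-W_d,\qquad t_n\le T(j)-W_d,$$
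and there is no mismatch up to time $t_n$. Eligibility is decided at time $t_n$.

For eligible $n$, we have $e(X_{t_n})\ge k$ and $\pi(X_{t_n})=\pi(Z_n)$. Put $g_n=\Pr(\mathrm{dp}(t_n)\le d\mid\mathcal F_{t_n})$. Lemma 5.1, the induction hypothesis and the triangle inequality give
$$\begin{aligned}
g_n&\le C\rho_{d+\kappa}(X_{t_n})\\
&\le C\,D_{T'}(X_{t_n},Z_n)+C\,D_{T'}(Z_n,\pi(Z_n))\\
&\le C\Pr(\text{first mismatch in }(t_n,t_n+T']\mid\mathcal F_{t_n})+C\Pr(n<\nu\le n+W_d\mid\mathcal F_{t_n}).
\end{aligned}$$
Sum over eligible $n$ and take expectations. Each outcome is counted at most $W_d$ times in each term. By eligibility, only mismatches up to time $T(j)$ and defects up to level $j$ are counted. Hence
$$\sum_n\mathbb E[g_n;\ n\text{ eligible}]\le Cd^b(D+\rho).\tag{7}$$

Level $n$ covers at most $\theta(t_n)-t_n+1$ levels. Given $X_{t_n}$, the depth of its first warning is determined by the control states in which symbols are removed. So for $R\ge1$, summing the tail bound of Lemma 2.6 gives
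$$\mathbb E\bigl[\min\{R,\theta(t_n)-t_n+1\};\ \mathrm{dp}(t_n)\le d\ \big|\ \mathcal F_{t_n}\bigr]\le Cd^2R^{1-\gamma}g_n.$$
Let $\mathcal C(d,R)$ be the event that at least $R$ levels are covered by eligible levels $n$ with $\mathrm{dp}(t_n)\le d$. By Markov's inequality and (7),
$$\Pr(\mathcal C(d,R))\le Cd^{b+2}R^{-\gamma}(D+\rho).\tag{8}$$

**Step 6: Closing the induction.** On a typical run in $\mathcal A$, we have $\ell_0/2\le L\le j$. Since $\alpha b<\frac12$, for large $k$ we also have $m+N\le J$, $\ J+\kappa<L$ and $W_J\le L/2$.

Each $n\in I$ satisfies $n\le\nu-L/2$, and thus $t_n\le t_\nu-L/2$. It is therefore eligible for both $J$ and $m+N$. By Step 4, the run lies in
$$\mathcal C(J,L/2)\ \cup\ \mathcal C\bigl(m+N,\,J/(2m)\bigr).$$
Here $J$ and $m$ are functions of $L$. Summing (8) over the powers of two $L\in[\ell_0/2,j]$ gives
$$\Pr(\mathcal A,\text{ typical})\le C(D+\rho)\sum_L\Bigl(L^{-\gamma/2}+(\log L)^{b+3}L^{-\alpha\gamma}\Bigr).$$
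As $k\to\infty$ we have $\ell_0\to\infty$, so the sum tends to zero uniformly in $j$. For large $k$, the right-hand side is at most $(D+\rho)/8$. If $j<\ell_0/2$, the sum is empty and the induction hypothesis is not used.

Combining this with (2) and (3), we get $\rho\le\frac38\rho+\frac98D$. Hence $\rho\le2D$. ∎

**Corollary 5.3.** *For $k$ as in Theorem 5.2, every finite configuration $y$ with $e(y)\ge k$ satisfies*
$$U(\pi(y),y)\le\frac2{\eta_k}\,\mathsf{bd}(\pi(y),y).$$

*Proof.* First, $U(\pi(y),y)\le\sup_j\rho_j(y)$. This follows by induction on the number of symbols above $\diamond$. Write $y=puw$ with $|u|=N$, and apply Lemma 4.3(a), (bis) and (ctx). Use (top) for the tails with $e<k$, and the induction hypothesis for the others.

Under the optimal coupling, the martingale $M_t$ is at least $\eta_k$ at the first mismatch. The maximal inequality gives $D_T\le\mathsf{bd}/\eta_k$ for all $T$. Now apply Theorem 5.2. ∎

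It remains to remove the assumption of strong connectivity.

*Proof of Theorem 3.4.* Take $\Phi\ni c$ and $N$ from Proposition 4.2. Call a class *terminal* if it is reachable from every class it reaches.

Suppose $\varphi\in\Phi$ is terminal, and let $\mathcal G'$ be the set of classes reachable from it. Then $\Phi\cap\mathcal G'$ satisfies $(*)$. By Lemma 2.5(d) and Corollary 5.3 for this set, $U(\varphi,y)\to0$ as $\mathsf{bd}(\varphi,y)\to0$ over finite configurations $y$.

A nonterminal class is almost surely visited only finitely often, since each visit has a fixed positive probability of being the last. Let $\varepsilon_n$ be the probability that the run from $c$ visits nonterminal members of $\Phi$ more than $n$ times. As $\Phi$ is finite, $\varepsilon_n\to0$.

Fix $n\ge1$. Passing to a subsequence, we may assume that $U(c,y_i)$ converges to its upper limit, and that $y_i=puw_i$ with $p,u$ fixed and $|u|=nN$.

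For $q\in\mathrm{ex}(pu)$, fix a path removing $u$ and ending in $q$, of length $t$ and probability $\eta>0$. In the optimal coupling from $(c,y_i)$, condition the second component on following this path. Then $M_t$ has expectation at most $\mathsf{bd}(c,y_i)/\eta$. For large $i$, some configuration reachable from $c$ in $t$ steps is therefore within that distance of $qw_i$. There are finitely many candidates. On a further subsequence, we obtain fixed configurations $\beta_q$ with $\mathsf{bd}(\beta_q,qw_i)\to0$. Put $\beta_q=c$ for $q\notin\mathrm{ex}(pu)$.

Then $\mathsf{bd}(pu\beta,y_i)\to0$, so $pu\beta\sim c$. By $(*)$, the levels $0,\dots,n$ of the run from $pu\beta$ all lie in $\Phi$. If the last of them is nonterminal, so are all the others. By (bis) and (ctx),
$$\lim_iU(c,y_i)\le\sum_q[pu{\downarrow}q]\limsup_iU(\beta_q,qw_i)\le\sum_{q:\ \beta_q\text{ nonterminal}}[pu{\downarrow}q]\le\varepsilon_n.$$
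Since $n$ was arbitrary, $U(c,y_i)\to0$. ∎

## 6. Conclusions and Future Work

Every strict upper bound on the behavioural distance between finite pPDA configurations has a finite witness. Together with the lower-bound proofs of [TBB+26], this makes the undiscounted distance computable to any precision. By Theorem 3.7, no sound effective proof system can capture all non-strict lower bounds.

Our argument gives no complexity bound, because the algorithm searches for proofs and the constants of Section 4 are not made explicit. It would be useful to find efficient algorithms for one-counter and stateless automata, where bisimilarity has elementary complexity [FJKW18]. Another question is whether the distance is computable for models with several counters or with higher-order stacks, in subclasses where bisimilarity is decidable.
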